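\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\begin{center}
\textbf{A short proof that finite-dimensional C*-algebras\\ are computably categorical}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Fox's theorem that every finite-dimensional real or complex C*-algebra is computably categorical.
The isomorphisms between two computable presentations are described by a system of polynomial equations with computable coefficients, and an elementary specialization argument turns any real solution of such a system into a computable one.
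The proof treats real and complex scalars together, applies unchanged to right-c.e.\ presentations, and does not use the classification of finite-dimensional C*-algebras.
\end{abstract}

\section{Introduction}

In 1927, Artin~\cite{Artin} solved Hilbert's seventeenth problem by specialization, replacing transcendental elements by numbers in such a way that finitely many equations and inequalities survive.
Through the work of Lang~\cite{LangPlaces}, the method became a standard tool of real algebra.
The 1950s also saw the publication of Tarski's decision procedure for real closed fields~\cite{Tarski} and of Rice's theorem that the computable reals form such a field~\cite{Rice}.
It follows from these results that a polynomial system with computable coefficients has a computable solution as soon as it has a real one.
We will see that this fact, which has a direct proof of a few lines, accounts for the computable categoricity of finite-dimensional C*-algebras.

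Computable presentations of C*-algebras were introduced by Fox~\cite{Fox}.
He deduced from a result of Melnikov and Ng~\cite{MelnikovNg} that $C[0,1]$ is not computably categorical, and he proved that every finite-dimensional real or complex C*-algebra is.
The second result is our subject.
Fox's proof computes spectra, handles the abelian algebras and the quaternions, finds a spanning family of computable minimal projections, and reduces to matrix algebras by the classification theorem.
It then builds matrix units inductively, using the double commutant and Skolem--Noether theorems.

Computable categoricity has since been established for UHF algebras~\cite{UHF} and for the Cuntz algebras $\mathcal{O}_n$ with $n$ finite~\cite{Nuclear}.
The work closest to ours is that of Eagle, Goldbring, and McNicholl on c.e.\ presentations of AF algebras~\cite{AF}, which contains a second proof of Fox's theorem in the complex case.
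That proof also produces matrix units, now by perturbation arguments based on the computable weak stability of Fox, Goldbring, and Hart~\cite{FGH}.

The proof given here needs no projections, matrix units, or perturbation estimates, because it solves for the matrix of the isomorphism directly.
Its ingredients are classical.
Lemma~\ref{solutions} is the consequence of the theorems of Rice and Tarski mentioned above, and our proof of it is Artin's specialization in an easy archimedean case; see~\cite{BCR} for the general theory.
Lemma~\ref{coordinates} is folklore in computable analysis, and descending an isomorphism of algebras by writing it as a polynomial system is a familiar device.
Fox himself uses Rice's theorem to compute eigenvalues, and Tarski's procedure to compute norms.
Our contribution is the observation that these two lemmas give the whole theorem.
The argument is not uniform in the presentations.
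Categoricity does not require uniformity, but for this reason our proof does not replace the uniform constructions of~\cite{AF}.

In Section~\ref{sec2}, we fix definitions and list the textbook facts we use.
In Section~\ref{sec3}, we find computable solutions of polynomial systems.
In Section~\ref{sec4}, we introduce coordinates and prove the theorem.

\section{Preliminaries}\label{sec2}

\subsection{C*-algebras}

Scalars are taken from $\mb{K}$, which is either $\mb{R}$ or $\mb{C}$.
A \textbf{*-isomorphism} of C*-algebras over $\mb{K}$ is a $\mb{K}$-linear bijection that preserves products and adjoints.
Such a map is automatically isometric; see~\cite{Li} for the real case and~\cite{Murphy} for the complex case.
Bases and coordinates will always be taken over $\mb{R}$, even when $\mb{K} = \mb{C}$.

\subsection{Computability}

We use the definitions of~\cite{Fox}.
A \textbf{presentation} $A^\dagger$ of a C*-algebra $A$ over $\mb{K}$ consists of $A$ and a countable sequence that generates $A$ as a C*-algebra.
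Its \textbf{rational points} are the values at these generators of the noncommutative *-polynomials without constant term, with coefficients in $\mb{Q}$ if $\mb{K} = \mb{R}$ and in $\mb{Q}(i)$ if $\mb{K} = \mb{C}$.
Algorithms read and write a rational point as such a polynomial.
The rational points are dense in $A$, and they are effectively closed under sums, products, adjoints, and multiplication by the allowed coefficients.

\begin{definition}
A presentation is \textbf{computable} if, from a rational point $r$ and $k \in \mb{N}$, one can compute a rational number within $2^{-k}$ of $\norm{r}$.
It is \textbf{right-c.e.}\ if the relation $\norm{r} < q$ between rational points $r$ and rational numbers $q$ is c.e.
\end{definition}

Every computable presentation is right-c.e., since sufficiently good approximations of $\norm{r}$ confirm the inequality $\norm{r} < q$ whenever it holds.

\begin{definition}
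Let $A^\dagger$ and $A^+$ be presentations of $A$.
A *-isomorphism $\varphi : A \to A$ is a \textbf{computable isomorphism} from $A^\dagger$ to $A^+$ if, from a rational point $r$ of $A^\dagger$ and $k \in \mb{N}$, one can compute a rational point of $A^+$ within $2^{-k}$ of $\varphi(r)$.
We call $A$ \textbf{computably categorical} if any two of its computable presentations are related by a computable isomorphism.
\end{definition}

We write $F$ for the set of \textbf{computable reals}, those for which a rational approximation within $2^{-k}$ can be computed from $k$.
The arithmetic operations can be carried out on such approximations, so $F$ is a subfield of $\mb{R}$.

\subsection{Field theory}

We need only the existence of transcendence bases and the primitive element theorem, in the following form; see~\cite[Chapters V and VIII]{LangAlgebra}.

\begin{fact}\label{primitive}
Let $L$ be a finitely generated extension of a field $E$ of characteristic zero.
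Then $L = E(t)[\theta]$, where $t$ is a finite, possibly empty, tuple that is algebraically independent over $E$, and $\theta$ is algebraic over $E(t)$.
Moreover, $\theta$ is a simple root of its minimal polynomial over $E(t)$.
\end{fact}

\section{Computable solutions of polynomial equations}\label{sec3}

Given a real solution of a system over $F$, we move its transcendental parameters to nearby rationals and recover the one remaining parameter by bisection.

\begin{lemma}\label{solutions}
If $f_1,\ldots,f_m \in F[X_1,\ldots,X_n]$ have a common zero in $\mb{R}^n$, then they have a common zero in $F^n$.
\end{lemma}
\begin{proof}
Let $(x_1,\ldots,x_n) \in \mb{R}^n$ be a common zero.
By Fact~\ref{primitive}, we can write the subfield $F(x_1,\ldots,x_n)$ of $\mb{R}$ as $F(t)[\theta]$.
Evaluation at $t$ identifies the field $F(T)$ of rational functions, in a tuple of variables $T$, with $F(t)$.
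Choose $P,g_1,\ldots,g_n \in F(T)[Y]$ so that $P(t,Y)$ is the minimal polynomial of $\theta$ and $x_l = g_l(t,\theta)$ for each $l$.
Each $f_j(g_1,\ldots,g_n)$ vanishes at $(t,\theta)$, so there is $h_j \in F(T)[Y]$ with
\begin{equation}\label{divides}
  f_j(g_1,\ldots,g_n) = h_j P.
\end{equation}

Since $\theta$ is a simple real root, there are rationals $a < b$ with $P(t,a)P(t,b) < 0$.
The coefficients of $P$, the $g_l$, and the $h_j$ are finitely many rational functions, all defined and continuous near $t$.
Hence there is a tuple $s$ of rationals at which they are all defined and for which $P(s,a)P(s,b) < 0$.

The polynomial $P(s,Y) \in F[Y]$ has a root $\eta \in F$.
This is clear if it has a rational root.
If it has none, then its sign at any rational can be found by approximating its value closely enough, so repeated bisection of $[a,b]$ computes a root.
Evaluating \eqref{divides} at $(s,\eta)$ shows that $(g_1(s,\eta),\ldots,g_n(s,\eta)) \in F^n$ is a common zero of $f_1,\ldots,f_m$.
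\end{proof}

\section{Isomorphisms between presentations}\label{sec4}

To apply Lemma~\ref{solutions}, we pass from a presentation to coordinates.

\begin{lemma}\label{coordinates}
Let $A^\dagger$ be a right-c.e.\ presentation of a finite-dimensional C*-algebra $A$ over $\mb{K}$.
Then $A$ has a real basis $b_1,\ldots,b_d$ of rational points, and the coordinates of a rational point $r$ in this basis are computable, uniformly in $r$.
\end{lemma}
\begin{proof}
The real span of the rational points is dense and finite-dimensional, so it is all of $A$, and we can choose a basis among them.
As all norms on $\mb{R}^d$ are equivalent, there is a positive integer $C$ such that
\[
  \max_j |\lambda_j| \leq C\,\Big\lVert \sum_j \lambda_j b_j \Big\rVert \quad\text{for all } \lambda \in \mb{R}^d.
\]
Given $r$ and $k$, search for $q \in \mb{Q}^d$ with $\lVert r - \sum_j q_j b_j \rVert < 2^{-k}/C$.
This condition is c.e.\ because $r - \sum_j q_j b_j$ is a rational point, and some $q$ satisfies it because $\mb{Q}^d$ is dense in $\mb{R}^d$.
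By the choice of $C$, each $q_j$ is within $2^{-k}$ of the $j$th coordinate of $r$.
\end{proof}

In particular, the coordinates of the rational points $b_jb_l$ and $b_j^*$ lie in $F$, as do those of $ib_j$ when $\mb{K} = \mb{C}$.
This is all we need to know about the algebraic structure of $A$.

\begin{theorem}\label{main}
Let $A^\dagger$ and $A^+$ be right-c.e.\ presentations of a finite-dimensional C*-algebra $A$ over $\mb{K}$.
Then there is a computable isomorphism from $A^\dagger$ to $A^+$.
\end{theorem}
\begin{proof}
We may assume $A \neq \{0\}$.
Let $b_1,\ldots,b_d$ and $c_1,\ldots,c_d$ be the bases that Lemma~\ref{coordinates} provides for $A^\dagger$ and $A^+$.
For a real $d \times d$ matrix $U = (u_{pj})$, let $\varphi_U : A \to A$ be the real-linear map with $\varphi_U(b_j) = \sum_p u_{pj} c_p$.
Consider the following equations in the entries of $U$ and one more real unknown $y$, where $1 \leq j,l \leq d$:
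\begin{equation}\label{system}
\begin{aligned}
  \varphi_U(b_jb_l) &= \varphi_U(b_j)\varphi_U(b_l), &
  \varphi_U(b_j^*) &= \varphi_U(b_j)^*,\\
  \varphi_U(ib_j) &= i\varphi_U(b_j) \quad (\text{if } \mb{K} = \mb{C}), &
  \qquad y\det U &= 1.
\end{aligned}
\end{equation}
The product is real-bilinear, and the adjoint and multiplication by $i$ are real-linear.
So \eqref{system} holds for some $y$ exactly when $\varphi_U$ is a *-isomorphism over $\mb{K}$.
In particular, the identity map of $A$ gives a real solution.

Expanded in the basis $c_1,\ldots,c_d$, the system consists of polynomial equations over $F$.
Indeed, write $b_jb_l = \sum_m \beta_{jl}^m b_m$ and $c_mc_n = \sum_p \gamma_{mn}^p c_p$, with all coefficients in $F$ by Lemma~\ref{coordinates}.
The first equation becomes
\[
  \sum_m \beta_{jl}^m u_{pm} = \sum_{m,n} \gamma_{mn}^p u_{mj}u_{nl} \qquad (1 \leq p \leq d).
\]
In the same way, the equations for the adjoint and for $i$ become linear equations over $F$.
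By Lemma~\ref{solutions}, the system has a solution $(U,y)$ with entries in $F$.

For this $U$, the *-isomorphism $\varphi_U$ is computable.
Given a rational point $r$ of $A^\dagger$, Lemma~\ref{coordinates} lets us approximate its coordinate vector $\lambda$ to any precision.
Since $U$ has computable entries, we can do the same for $U\lambda$, the coordinate vector of $\varphi_U(r)$ in the basis $c_1,\ldots,c_d$.
Fix an integer $D > \sum_p \norm{c_p}$.
Given $k$, compute $q \in \mb{Q}^d$ within $2^{-k}/D$ of $U\lambda$ in every coordinate.
Then $\sum_p q_p c_p$ is a rational point of $A^+$ within $2^{-k}$ of $\varphi_U(r)$.
\end{proof}

The inverse of $\varphi_U$ is computable for the same reason, since $U^{-1}$ also has entries in $F$.
As computable presentations are right-c.e., we obtain Fox's theorem.

\begin{corollary}
All finite-dimensional real and complex C*-algebras are computably categorical.
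\end{corollary}

The unital form of the theorem, which is the last result of~\cite{Fox}, follows from the same two lemmas.
Recall that a finite-dimensional C*-algebra always has an identity.

\begin{corollary}
Let $A^\dagger$ be a right-c.e.\ presentation of a finite-dimensional C*-algebra $A$ over $\mb{K}$.
Then one can compute, from $k$, a rational point of $A^\dagger$ within $2^{-k}$ of the identity.
Moreover, $A$ is computably categorical in the language of unital C*-algebras.
\end{corollary}
\begin{proof}
Take $b_1,\ldots,b_d$ as in Lemma~\ref{coordinates}.
The coordinate vector of the identity is the only real solution $\lambda$ of the equations $\sum_j \lambda_j b_jb_l = b_l$ for $1 \leq l \leq d$.
These are linear equations over $F$, so $\lambda \in F^d$ by Lemma~\ref{solutions}, and rational approximations of $\lambda$ give the required rational points.
The last claim follows from Theorem~\ref{main}, since *-isomorphisms preserve the identity.
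\end{proof}

\end{document}
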